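\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open question}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sk}{\mathcal S}

\title{Heat kernel gradient estimates without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the heat kernel of any resistance form, for any reference measure, is Lipschitz in the resistance metric with constant $1/t$, up to the square root of a logarithm whose sharp coefficient we determine. The gradient of the heat kernel is at most $(1+o(1))\,t^{-1}\sqrt{(\log t)/8\pi}$ on every graph, and $O(t^{-1}\sqrt{\log t})$ on every non-collapsed manifold with Ricci curvature bounded below. Both bounds are optimal.
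\end{abstract}

\tableofcontents

\section{Introduction}

Gradient bounds for the heat kernel lead to Harnack inequalities, isoperimetry and Riesz transform estimates \cite{BGL,ACDH}, but they are more fragile than bounds for the kernel itself. On a complete manifold they are usually derived from curvature \cite{LY}. In the doubling and Gaussian setting they amount to Lipschitz regularity of harmonic functions \cite{CJKS}, which a bounded change of coefficients can destroy.

Low-dimensional fractals behave differently. Following work on cable systems \cite{DRY}, Baudoin and Chen \cite{BC} proved on the Vicsek set that
\begin{equation}\label{vicsek}
|\partial_xp_t(x,y)|\le\frac Ct\exp\Big(-c\Big(\frac{d(x,y)^{d_w}}t\Big)^{\frac1{d_w-1}}\Big),\qquad
\int_\Sk|\partial_xp_t(x,y)|^p\,d\nu(x)\le\frac{C}{t^{p-1/d_w}}.
\end{equation}
Here $p\ge1$, $d_w$ is the walk dimension, and $\partial$ is the derivative along the skeleton $\Sk$, which carries the length measure $\nu$. Such estimates have since been obtained on strongly recurrent spaces \cite{GY} and on local trees \cite{BCY}, and the question on Riesz transforms raised in \cite{BC} has been answered in \cite{BCC}. These works, like the earlier H\"older estimates on the Sierpi\'nski gasket \cite{BP}, rest on regular volume growth and two-sided heat kernel bounds.

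Much less was known without such hypotheses. If $R$ is the effective resistance, the spectral theorem gives
\[
|p_t(x,y)-p_t(x',y)|^2\le R(x,x')\,p_t(y,y)/t .
\]
This is a H\"older estimate of order $1/2$, and on an infinite graph it bounds the gradient by $Ct^{-3/4}$. On compact resistance spaces, Oishi \cite[Proposition 3.11]{Oi} obtained a Lipschitz constant of order $t^{-2}$ in small time, depending on the diameter and the total mass.

The prefactor $1/t$ in \eqref{vicsek} does not involve the dimension of the Vicsek set. The purpose of this paper is to show that it is universal, up to a correction that can be found exactly. By a \emph{resistance space} we mean a Dirichlet space whose functions are continuous and satisfy $|f(x)-f(x')|^2\le R(x,x')\E(f,f)$, see Definition \ref{def}. This covers weighted graphs, real trees, the Sierpi\'nski gasket and carpet, and Kigami's resistance forms \cite{Ki}, local or not, with an arbitrary Radon measure of full support. We write $g_\lambda$ for the resolvent kernel. Our main result is the following.

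\begin{theorem}\label{main}
There is an absolute constant $C$ such that on every resistance space, for all $t>0$, $x\ne x'$ and $y$,
\[
|p_t(x,y)-p_t(x',y)|\le\frac{R(x,x')}{t}\left(\sqrt{\frac{L}{4\pi}}+C\right),
\]
where $L$ is either of the two quantities
\[
\log^+\frac{R(x,y)}{R(x,x')},\qquad\quad \log^+\frac{g_{1/t}(y,y)}{g_{1/t}(x,x)\vee R(x,x')}.
\]
In neither case can $4\pi$ be replaced by a larger number.
\end{theorem}

With the first choice of $L$, the bound does not depend on the reference measure at all. With the second, the logarithm is bounded as soon as the diagonal of the resolvent is roughly constant in space. Proposition \ref{offdiag} adds off-diagonal decay, and contains the first estimate in \eqref{vicsek}.

The consequence for graphs is a universal law for the random walk in continuous time. Consider a connected locally finite graph with weights $\mu(x)\ge1$ on the vertices, for instance $\mu\equiv1$ or $\mu=\deg$. Let $p_t$ be the heat kernel, relative to $\mu$, of $\Delta f(x)=\mu(x)^{-1}\sum_{x'\sim x}(f(x')-f(x))$.

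\begin{theorem}\label{graphs}
There is an absolute constant $C$ such that on every such graph, for all $t\ge1$,
\[
\sup_{x\sim x',\,y}|p_t(x,y)-p_t(x',y)|\le\frac1t\left(\sqrt{\frac{\log t}{8\pi}}+C\right).
\]
There is an infinite tree of maximal degree $3$, with $\mu\equiv 1$, on which the ratio of the two sides has upper limit $1$ as $t\to\infty$.
\end{theorem}

The same rate holds on manifolds, with no assumption on the geometry at infinity.

\begin{theorem}\label{manifolds}
Let $M$ be a complete $n$-dimensional Riemannian manifold with $\mathrm{Ric}\ge-K$ and $\mathrm{vol}\,B(x,1)\ge v>0$ for all $x$. Then
\[
\sup_{x,y}|\nabla_xp_t(x,y)|\le C(n,K,v)\,\frac{\sqrt{\log t}}{t},\qquad t\ge2 .
\]
As a bound uniform over this class, the rate is optimal already for surfaces.
\end{theorem}

These two theorems are of interest when the kernel itself may decay more slowly than $1/t$, which in this generality it often does. We also prove an integrated bound of Moser--Trudinger type.

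\begin{theorem}\label{moser}
Let $0<\gamma<4\pi$. On every weighted graph and every separable real tree (see Section \ref{sec:int}), for all $t>0$ and all $y$,
\[
\int_\Sk\Big(e^{\gamma t^2|\partial_xp_t(x,y)|^2}-1\Big)\,d\nu(x)\le C_\gamma\,g_{1/t}(y,y),
\]
where $C_\gamma$ depends only on $\gamma$. No such inequality holds for $\gamma>4\pi$.
\end{theorem}

On the Vicsek set $g_{1/t}(y,y)\simeq t^{1/d_w}$, so this strengthens the second estimate in \eqref{vicsek} for $p\ge2$.

The argument of \cite{BC} writes $p_t$ as the resolvent applied to $(\lambda-\Delta)p_t$, and uses the classical Lipschitz property of the resolvent kernel \cite{Ba,Ki}. We keep this starting point. The other ingredient there is a pointwise bound for $\partial_tp_t$, and this is where geometry enters. We replace it by a sharp integral inequality valid for every symmetric Markov semigroup, Theorem \ref{time}. Its proof pairs the Gaussian isoperimetric function $I$, which solves $II''=-1$, with a convex function solving $mm''=1/4$.

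The use of $I$ along a semigroup interpolation goes back to Bakry and Ledoux \cite{BL}, and bilinear heat flow arguments to works such as \cite{CD}. The principle that precision in time costs entropy is known in physics as the thermodynamic uncertainty relation \cite{BS}. The order of magnitude in Theorem \ref{time}(i) can also be reached from the Liskevich--Perelmuter sector \cite{LP} by letting the Lebesgue exponent tend to $1$, a device used in \cite[Section 3.2]{BCS}. For hitting times on a graph with $n$ vertices, Norris, Peres and Zhai \cite{NPZ} proved the related bound $\mathbb P(\tau=t)\le C(\log n)/t$. Adapting a tree of Peres and Sousi \cite{PS}, they showed that $c\sqrt{\log n}/t$ can occur. Our extremal tree is a refinement of their example.

We leave two points undecided.

\begin{question}
Does Theorem \ref{moser} hold for $\gamma=4\pi$? What is the sharp form of Theorem \ref{graphs} for the lazy walk in discrete time?
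\end{question}

\paragraph{Notations:} The constants $c,C>0$ can change between occurrences, and are absolute unless a dependence is indicated. We write $\E(f)=\E(f,f)$, $\E_\lambda=\E+\lambda\langle\cdot,\cdot\rangle$ and
\[
\Theta(Q)=\sqrt{(\log^+Q)/4\pi}.
\]
Note that $\Theta(4Q)\le\Theta(Q)+1$.

\section{Preliminaries}

\subsection{Dirichlet forms}\label{sec:dir}

Let $(X,\mu)$ be a $\sigma$-finite measure space and let $(\E,\F)$ be a symmetric Dirichlet form on the real space $L^2(X,\mu)$, with generator $\Delta\le0$ and semigroup $P_t=e^{t\Delta}$. We assume neither locality nor conservativeness. Recall from \cite[Chapter I]{BH} that a Lipschitz function of finitely many elements of $\F$ belongs to $\F$ if it vanishes at the origin, and that $\E(f,f_+)\ge\E(f_+)$. By the spectral theorem,
\begin{equation}\label{spectral}
\E(P_tf)\le\frac{\|f\|_2^2}{2et},\qquad\int_0^\infty\E(P_tf)\,dt\le\frac12\|f\|_2^2 .
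\end{equation}
The next lemma replaces the chain rule.

\begin{lemma}\label{twopoint}
Let $D\subset\mathbb R^2$ be a compact rectangle with sides parallel to the axes that contains the origin, and let $\kappa\ge0$. Let $A,B:D\to\mathbb R$ be smooth functions vanishing at the origin, such that on $D$
\[
\xi\,(\xi\,\partial_1A+\zeta\,\partial_2A)+\zeta\,(\xi\,\partial_1B+\zeta\,\partial_2B)\ge\kappa|\xi\zeta|\qquad\text{for all }\xi,\zeta\in\mathbb R.
\]
If $u,v\in\F$ and $(u,v)$ takes values in $D$, then
\[
\E(u,A(u,v))+\E(v,B(u,v))\ge\kappa\,|\E(u,v)|.
\]
\end{lemma}

\begin{proof}
Integrating along a segment gives, for $a,b\in D$,
\begin{equation}\label{2pt}
(a_1-b_1)(A(a)-A(b))+(a_2-b_2)(B(a)-B(b))\ge\kappa|a_1-b_1||a_2-b_2|.
\end{equation}
On $\F\times\F$, the form $\E$ is the limit as $h\to0$ of $\E^h(f,g)=h^{-1}\langle f-P_hf,g\rangle$. So it suffices to treat $\E^h$. Since this form is continuous on $L^2$, we may assume that $u,v$ are simple functions, built on finitely many disjoint sets $E_i$ of finite measure. For such functions
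\[
h\,\E^h(f,g)=\frac12\sum_{i,j}\sigma_{ij}(f_i-f_j)(g_i-g_j)+\sum_ik_if_ig_i,
\]
where $\sigma_{ij}=\langle P_h1_{E_i},1_{E_j}\rangle\ge0$ and $k_i=\mu(E_i)-\sum_j\sigma_{ij}\ge0$. Apply \eqref{2pt} to each term, with $b=0$ in the second sum.
\end{proof}

\subsection{Resistance spaces, resolvent and heat kernel}

\begin{definition}\label{def}
Let $X$ be a metric space, $\mu$ a $\sigma$-finite Borel measure of full support, and $(\E,\F)$ a Dirichlet form on $L^2(X,\mu)$. Let $R:X\times X\to[0,\infty)$ be symmetric and positive off the diagonal. These data form a resistance space if the elements of $\F$ have continuous versions, these versions have no common zero, and
\begin{equation}\label{R}
|f(x)-f(x')|^2\le R(x,x')\,\E(f),\qquad f\in\F,\quad x,x'\in X.
\end{equation}
\end{definition}

The best choice of $R$ is the effective resistance. On a real tree \cite{AEW}, or on a graph with unit conductances, one can take $R$ to be the distance $d$.

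The functional $f\mapsto f(x)$ on $\F$ is a pointwise limit of averages over sets shrinking to $x$. It is therefore bounded, by the Banach--Steinhaus theorem. So for $\lambda>0$ there is $g_\lambda(x,\cdot)\in\F$ with
\[
\E_\lambda(g_\lambda(x,\cdot),f)=f(x),\qquad g_\lambda(x,x)=\sup_{f\ne0}\frac{f(x)^2}{\E_\lambda(f)}>0 .
\]
The function $g_\lambda$ is symmetric and is the kernel of $(\lambda-\Delta)^{-1}$. In the same way $P_tf(y)=\langle p_t(y,\cdot),f\rangle$ for some $p_t(y,\cdot)\in L^2$. Since $p_t(y,\cdot)=P_{t-s}p_s(y,\cdot)$ for $0<s<t$, this function is in the domain of $\Delta$, and its continuous version is symmetric. By the Markov property, $p_t(y,\cdot)$ and $\lambda g_\lambda(y,\cdot)$ are non-negative and have integral at most $1$. Finally, $|P_sf(y)|^2\le g_\lambda(y,y)\E_\lambda(P_sf)$ and \eqref{spectral} give
\begin{equation}\label{L2}
\|p_s(y,\cdot)\|_2^2\le\Big(\lambda+\frac1{2s}\Big)g_\lambda(y,y).
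\end{equation}

Put $h_x=g_\lambda(x,\cdot)/g_\lambda(x,x)$. This is the unique minimizer of $\E_\lambda$ under the constraint $f(x)=1$, so $0\le h_x\le1$ by truncation.

\begin{lemma}\label{dipole}
Let $x\ne x'$, $r=R(x,x')$ and $\psi=g_\lambda(x,\cdot)-g_\lambda(x',\cdot)$. Then:
\begin{enumerate}
\item[(i)] $\psi(x')\le0\le\psi(x)$ and $\psi(x)-\psi(x')\le r$;
\item[(ii)] $\psi(x')h_{x'}\le\psi\le\psi(x)h_x$;
\item[(iii)] $g_\lambda(x,x)\le4\,(g_\lambda(x',x')\vee r)$;
\item[(iv)] $\lambda\|\psi\|_2^2\le4r^2/(g_\lambda(x,x)\vee r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_\lambda(x,x)$ and $g'=g_\lambda(x',x')$. We have $\psi(x)=g\,(1-h_x(x'))\ge0$, and similarly $\psi(x')\le0$. By \eqref{R},
\[
\E_\lambda(\psi)=\psi(x)-\psi(x')\le\sqrt{r\,\E_\lambda(\psi)},
\]
so $\E_\lambda(\psi)\le r$. This proves (i). The triangle inequality for the norm $\E_\lambda^{1/2}$ gives $\sqrt g\le\sqrt{g'}+\sqrt r$, and (iii) follows.

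The function $w=\psi-\psi(x)h_x=h_x(x')g_\lambda(x,\cdot)-g_\lambda(x',\cdot)$ vanishes at $x$. Hence
\[
\E_\lambda(w_+)\le\E_\lambda(w,w_+)=-w_+(x')\le0,
\]
so $w\le0$. Exchanging $x$ and $x'$ completes the proof of (ii).

Since $\lambda\int h_x^2\,d\mu\le\lambda\int h_x\,d\mu\le1/g$, parts (i) and (ii) yield
\[
\lambda\|\psi\|_2^2\le\frac{\psi(x)^2}{g}+\frac{\psi(x')^2}{g'}\le\frac{r^2}{g\wedge g'}.
\]
Also $\lambda\|\psi\|_2^2\le\E_\lambda(\psi)\le r$. Now (iv) follows, because $(g\wedge g')\vee r\ge(g\vee r)/4$ by (iii).
\end{proof}

\section{The time derivative of a Markov semigroup}

In this section the Dirichlet form is arbitrary, as in Section \ref{sec:dir}, except in Corollary \ref{kerneltime}.

Let $\Phi$ be the standard normal distribution function and let $I=\Phi'\circ\Phi^{-1}$. The function $I$ is concave on $(0,1)$ and symmetric about $1/2$. It satisfies
\[
II''=-1,\qquad I\le\frac1{\sqrt{2\pi}},\qquad I(z)\le C\sqrt z,\qquad I(z)\ge\frac z2\ \text{ for }z\le\frac12 .
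\]
Let $m_1:[0,\infty)\to[1,\infty)$ be the solution of $m_1m_1''=1/4$ with $m_1(0)=1$ and $m_1'(0)=0$.

\begin{lemma}\label{ode}
Put $\ell(u)=\log(1+u)$ and $\Lambda=\frac12(\ell+\sqrt\ell)$. Then $\Lambda$ is concave and increasing, $\Lambda(0)=0$, and $m_1(u)-1\le u\sqrt{\Lambda(u)}$.
\end{lemma}

\begin{proof}
Only the inequality needs proof. The equation integrates to $(m_1')^2=\frac12\log m_1$. Since $m_1''\le1/4$, we have $m_1\le(1+u)^2$, so $(m_1')^2\le\ell$. By convexity $m_1-1\le um_1'$, which gives the better bound $m_1\le(1+u)\sqrt{1+\ell}$. Therefore
\[
2(m_1')^2\le\ell+\tfrac12\log(1+\ell)\le\ell+\sqrt\ell .
\]
Using $m_1-1\le um_1'$ once more concludes the proof.
\end{proof}

\begin{theorem}\label{time}
Let $f,\phi\in L^2(X,\mu)$ with $f\ge0$ and $\int f\,d\mu\le1$. Assume that $\phi$ takes values in an interval of length $1$ containing $0$. Put $Q=\|f\|_2^2\|\phi\|_2^2$ and let $t>0$.
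\begin{enumerate}
\item[(i)] We have $t\,|\langle\Delta P_tf,\phi\rangle|\le\Theta(Q)+C$.
\item[(ii)] If $0\le\phi\le1$ and $\langle P_tf,\phi\rangle\le\omega\le1$, then $t\,|\langle\Delta P_tf,\phi\rangle|\le C\omega^{1/3}\sqrt{\log(e+Q)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\phi\ne0$ and, after replacing $f$ by $f\wedge n$, that $f$ is bounded. Let $[a,a+1]$ be the interval in the statement. Fix $\eta\in(0,1/4]$ and set
\[
\delta=\frac{\eta^2}{\|\phi\|_2^2},\qquad m(u)=\delta\,m_1(u/\delta),\qquad J(z)=I\big(\eta+(1-2\eta)(z-a)\big).
\]
Then $mm''=1/4$ and $m\ge\delta$. On $[a,a+1]$ we have $JJ''=-(1-2\eta)^2$ and $J\ge I(\eta)$, so that $|J''|\le1/I(\eta)$.

Let $u_s=P_sf$ and $\phi_s=P_{t-s}\phi$ for $0\le s\le t$. By the Markov property, $(u_s,\phi_s)$ takes values in $D=[0,\|f\|_\infty]\times[a,a+1]$. Define
\[
W(u,z)=(m(u)-\delta)J(z),\qquad H(s)=\int_XW(u_s,\phi_s)\,d\mu\ge0 .
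\]
The function $W$ is smooth on $D$, and both $W$ and its gradient vanish at the origin. The curve $s\mapsto(u_s,\phi_s)$ is continuous on $[0,t]$ and $C^1$ on $(0,t)$, with values in $L^2\times L^2$. By Taylor's formula $H$ has the same regularity, and
\[
H'(s)=-\E\big(u_s,\partial_1W(u_s,\phi_s)\big)+\E\big(\phi_s,\partial_2W(u_s,\phi_s)\big).
\]

We apply Lemma \ref{twopoint} with $A=\partial_1W$ and $B=-\partial_2W+\delta z/I(\eta)$. The mixed derivatives of $W$ cancel, and the quadratic form in that lemma equals
\[
m''J\,\xi^2+\Big((m-\delta)|J''|+\frac\delta{I(\eta)}\Big)\zeta^2
\ \ge\ m''J\,\xi^2+m|J''|\,\zeta^2\ \ge\ (1-2\eta)|\xi\zeta| .
\]
It follows that
\[
(1-2\eta)\,|\E(u_s,\phi_s)|\le-H'(s)+\frac\delta{I(\eta)}\E(\phi_s).
\]
The quantity $\E(u_s,\phi_s)=-\langle\Delta P_tf,\phi\rangle$ does not depend on $s$. Integrating over $(0,t)$ and using \eqref{spectral}, we get
\[
(1-2\eta)\,t\,|\langle\Delta P_tf,\phi\rangle|\le H(0)+\frac{\delta\|\phi\|_2^2}{2I(\eta)}\le H(0)+\eta .
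\]

Put $Z=\big(\int fJ(P_t\phi)^2d\mu\big)^{1/2}$. We use Lemma \ref{ode}, then the Cauchy--Schwarz and Jensen inequalities for the sub-probability measure $f\,d\mu$:
\[
H(0)\le\int f\sqrt{\Lambda(f/\delta)}\,J(P_t\phi)\,d\mu\le Z\sqrt{\Lambda(\|f\|_2^2/\delta)} .
\]
Since $\|f\|_2^2/\delta=Q/\eta^2$ and $\sqrt{\ell+\sqrt\ell}\le\sqrt\ell+\frac12$, we have proved that
\begin{equation}\label{key}
(1-2\eta)\,t\,|\langle\Delta P_tf,\phi\rangle|\le\eta+\frac Z{\sqrt2}\Big(\sqrt{\log(1+Q/\eta^2)}+\frac12\Big).
\end{equation}

For (i), let $L=\log^+Q$ and take $\eta=1/(4+L)$. Then
\[
\log(1+Q/\eta^2)\le L+\log\big(1+(4+L)^2\big)\le(\sqrt L+C)^2,\qquad\frac1{1-2\eta}=1+\frac2{2+L}.
\]
As $Z\le1/\sqrt{2\pi}$, inequality \eqref{key} gives (i).

For (ii), we may assume $\omega>0$, and we take $a=0$ and $\eta=\omega/4$. Then $J(z)^2\le C(\eta+z)$, so $Z^2\le C\omega$. Now \eqref{key} gives the bound $C\sqrt{\omega\log(e+Q/\omega^2)}$, which implies (ii).
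\end{proof}

\begin{corollary}\label{kerneltime}
On a resistance space, for $\phi$ as in Theorem \ref{time}, $t>0$ and $y\in X$,
\[
t\,|\langle\Delta p_t(y,\cdot),\phi\rangle|\le\Theta\Big(\frac{g_{1/t}(y,y)\,\|\phi\|_2^2}{t}\Big)+C .
\]
\end{corollary}

\begin{proof}
Let $L$ be $\log^+$ of the argument of $\Theta$, and let $\varepsilon=1/(2+L)$. By \eqref{L2}, the function $f=p_{\varepsilon t}(y,\cdot)$ satisfies $\|f\|_2^2\le g_{1/t}(y,y)/(\varepsilon t)$. Apply Theorem \ref{time}(i) at time $(1-\varepsilon)t$. It bounds the left-hand side by
\[
\Big(1+\frac1{1+L}\Big)\left(\sqrt{\frac{L+\log(2+L)}{4\pi}}+C\right)\le\sqrt{\frac L{4\pi}}+C' .\qedhere
\]
\end{proof}

\section{Heat kernel gradient bounds}

This section contains the upper bounds of Theorems \ref{main}--\ref{moser}. Their optimality is proved in Section \ref{sec:opt}.

\subsection{Lipschitz estimates in the resistance metric}

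\begin{proof}[Proof of the bound in Theorem \ref{main}]
Let $u=p_t(y,\cdot)$, and let $r$ and $\psi$ be as in Lemma \ref{dipole}. For every $\lambda>0$,
\begin{equation}\label{repr}
u(x)-u(x')=\E_\lambda(u,\psi)=\lambda\langle u,\psi\rangle-\langle\Delta u,\psi\rangle .
\end{equation}
Take $\lambda=1/t$. By parts (i) and (ii) of Lemma \ref{dipole}, $\phi=\psi/r$ takes values in an interval of length $1$ containing $0$. In particular $|\lambda\langle u,\psi\rangle|\le r/t$. By part (iv),
\[
\frac{\|\phi\|_2^2}{t}\le\frac4{g_{1/t}(x,x)\vee r}.
\]
Corollary \ref{kerneltime} now gives the theorem with the second value of $L$.

Part (iii), applied to the pair $y,x$, shows that $g_{1/t}(y,y)\le4\,(g_{1/t}(x,x)\vee R(x,y))$. Therefore
\[
\frac{g_{1/t}(y,y)}{g_{1/t}(x,x)\vee r}\le4\Big(1\vee\frac{R(x,y)}r\Big),
\]
and the first value of $L$ is also admissible.
\end{proof}

The same representation gives decay when $y$ is far from $x$ and $x'$.

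\begin{proposition}\label{offdiag}
On a resistance space, let $\lambda\ge1/t$ and put $\omega=1\wedge e^{\lambda t}\big(h_x(y)\vee h_{x'}(y)\big)$, where $h_x=g_\lambda(x,\cdot)/g_\lambda(x,x)$. Then
\[
|p_t(x,y)-p_t(x',y)|\le C\lambda\,R(x,x')\,\omega^{1/3}\sqrt{\log\Big(e+\frac{g_\lambda(y,y)}{g_\lambda(x,x)}\Big)} .
\]
\end{proposition}

\begin{proof}
We keep the notation of \eqref{repr}. From $(\lambda-\Delta)^{-1}=\int_0^\infty e^{-\lambda s}P_s\,ds$ we get $P_th_x\le e^{\lambda t}h_x$. Together with Lemma \ref{dipole}, this shows that the functions $\phi=\psi_\pm/r$ satisfy
\[
0\le\phi\le1,\qquad\langle u,\phi\rangle\le\omega,\qquad\|\phi\|_2^2\le\frac4{\lambda g_\lambda(x,x)} .
\]
The first term of \eqref{repr} is thus at most $\lambda r\omega$ in absolute value. For the second, apply Theorem \ref{time}(ii) at time $t/2$ to $f=p_{t/2}(y,\cdot)$. By \eqref{L2} we have $\|f\|_2^2\le2\lambda g_\lambda(y,y)$, so $Q\le8g_\lambda(y,y)/g_\lambda(x,x)$.
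\end{proof}

\begin{remark}
On the unbounded Vicsek set one has $R=d$, $g_\lambda(x,x)\simeq\lambda^{-1/d_w}$ and $h_x(y)\le C\exp(-c\lambda^{1/d_w}d(x,y))$, see \cite[Proposition 3.28]{Ba}. Let
\[
\kappa=\Big(\frac{(d(x,y)\wedge d(x',y))^{d_w}}t\Big)^{\frac1{d_w-1}},
\]
and choose $\lambda t=1\vee\varepsilon\kappa$ with $\varepsilon$ small. Then $\omega\le Ce^{-c\kappa}$, and Proposition \ref{offdiag} gives the bound $Cd(x,x')t^{-1}e^{-c'\kappa}$. This is the Lipschitz estimate of \cite{BC}.
\end{remark}

\begin{remark}
The continuum random tree is not volume doubling. Almost surely, $p_t(x,x)$ is of order $t^{-2/3}$ as $t\to0$, up to powers of $\log(1/t)$ and uniformly in $x$ \cite{Cr}. The ratio $g_{1/t}(y,y)/g_{1/t}(x,x)$ is then at most a power of $\log(1/t)$. By Theorem \ref{main}, the Lipschitz constant of $p_t(\cdot,y)$ is almost surely $O(t^{-1}\sqrt{\log\log(1/t)})$, uniformly in $y$.
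\end{remark}

\subsection{Integrated gradient bounds}\label{sec:int}

We now consider resistance spaces whose energy has the form $\E(f,g)=\int_\Sk\partial f\,\partial g\,d\nu$, in one of two settings.
\begin{itemize}
\item $X$ is a separable real tree with skeleton $\Sk$ and length measure $\nu$, and the elements of $\F$ are absolutely continuous on arcs, as in \cite{AEW,BC}.
\item $X$ is a countable connected graph with conductances $c_e$. Then $\Sk$ is the disjoint union of the edges, the edge $e$ is an interval of length $1/c_e$, and functions are extended affinely to the edges.
\end{itemize}
In both settings $\Sk$ is a countable union of intervals with disjoint interiors. Moreover $\E(u,T(u))=\int_\Sk T'(u)|\partial u|^2d\nu$ for $u\in\F$ and for Lipschitz $T$ with $T(0)=0$. On a graph this holds because $\partial u$ is constant on each edge.

\begin{proof}[Proof of the bound in Theorem \ref{moser}]
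Let $u=p_t(y,\cdot)$ and $g=g_{1/t}(y,y)$. By \eqref{spectral} and \eqref{L2}, $\E(u)\le g/t^2$. The area formula for absolutely continuous functions of one variable gives, for Borel $\chi\ge0$,
\begin{equation}\label{area}
\int_\Sk\chi\,|\partial u|\,d\nu=\int_0^\infty\sum_{\xi\in\Sk:\,u(\xi)=a}\chi(\xi)\,da .
\end{equation}
Let $F(a)=\sum_{u(\xi)=a}|\partial u(\xi)|$ be the flux through the level $a$, so that $\int_0^\infty F(a)\,da=\E(u)$. For $0<a_1<a_2$, put $T(s)=\int_{a_1}^{a_2}1_{\{s>a\}}\,da$. Then
\[
\int_{a_1}^{a_2}F(a)\,da=\E(u,T(u))=-\int_{a_1}^{a_2}\langle\Delta u,1_{\{u>a\}}\rangle\,da .
\]
Since $\mu(u>a)\le1/a$, Corollary \ref{kerneltime} shows that for almost every $a>0$,
\[
tF(a)\le\theta(a):=\Theta\Big(\frac g{ta}\Big)+C_0,
\]
where $C_0\ge1$ is absolute. In particular $t|\partial u(\xi)|\le\theta(a)$ at every point $\xi$ of such a level set. The function $s\mapsto(e^{\gamma s^2}-1)/s^2$ is increasing, so \eqref{area} yields
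\[
\int_\Sk\big(e^{\gamma t^2|\partial u|^2}-1\big)d\nu\le\int_0^\infty\frac{e^{\gamma\theta(a)^2}-1}{\theta(a)^2}\,t^2F(a)\,da .
\]
For $a\ge g/t$ we have $\theta(a)=C_0$, and this range contributes at most $Ct^2\E(u)\le Cg$. The remaining range contributes at most
\[
t\int_0^{g/t}e^{\gamma\theta(a)^2}da=g\int_0^1e^{\gamma(\Theta(1/s)+C_0)^2}ds .
\]
The last integral is finite for $\gamma<4\pi$.
\end{proof}

\subsection{Graphs and manifolds}

\begin{proof}[Proof of the bound in Theorem \ref{graphs}]
The Dirichlet form is the closure of $\E(f)=\sum_{\{x,x'\}:\,x\sim x'}|f(x)-f(x')|^2$ on finitely supported functions, and we take $R=d$. Let $k=\lceil\sqrt t\rceil$. If the graph has fewer than $k$ vertices, then $d(x,y)\le\sqrt t$, and Theorem \ref{main} with the first value of $L$ gives the result.

Otherwise, choose a connected set of $k$ vertices containing $y$. For each $f\in\F$, this set contains a vertex $z$ with $f(z)^2\le\|f\|_2^2/k$, because $\mu\ge1$. Hence
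\[
f(y)^2\le2(k-1)\E(f)+\frac2k\|f\|_2^2\le2\sqrt t\;\E_{1/t}(f).
\]
Thus $g_{1/t}(y,y)\le2\sqrt t$, and the second value of $L$ is at most $\frac12\log t+\log2$.
\end{proof}

On a manifold, points may have zero capacity. We use truncations of the heat kernel as test functions in place of $\psi$.

\begin{proof}[Proof of the bound in Theorem \ref{manifolds}]
In this proof constants depend on $n,K,v$. We use three classical consequences of the hypotheses, the first from \cite{LY} and the other two from \cite[Chapters 3 and 4]{BGL}:
\[
p_1(x,z)\le Ce^{-d(x,z)^2/5},\qquad|\nabla P_1f|^2\le CP_1(|\nabla f|^2),\qquad\|\nabla P_1f\|_\infty\le C\|f\|_\infty .
\]
Fix $y$, and let $u_t=p_t(y,\cdot)$ and $S(t)=\|\nabla u_t\|_\infty$. Then $\|u_t\|_\infty+\|u_t\|_2\le C$ for $t\ge1$, and $S(t)\le C$ for $t\ge2$.

Let $t\ge2$, $a\ge0$ and $w\ge1/t$. The function $\phi=w^{-1}\big((u_t-a)_+\wedge w\big)$ satisfies $0\le\phi\le1$ and $\|\phi\|_2\le Ct$. Theorem \ref{time}(i), applied to $f=u_1$ at time $t-1$, gives
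\begin{equation}\label{level}
\int_{\{a\le u_t\le a+w\}}|\nabla u_t|^2\,d\mathrm{vol}=w\,\E(u_t,\phi)\le w\,b(t),\qquad b(t):=C_1\frac{\sqrt{\log t}}t .
\end{equation}
We choose $C_1$ large enough that also $b(t)\ge1/t$. On a ball $B(x,k)$ with $k\ge1$, the oscillation of $u_t$ is at most $2kS(t)$. Taking $a=\inf_{B(x,k)}u_t$ and $w=2k(S(t)+b(t))$ in \eqref{level}, we obtain
\[
\int_{B(x,k)}|\nabla u_t|^2\,d\mathrm{vol}\le2k\,(S(t)+b(t))\,b(t).
\]
Therefore, for every $x$,
\[
|\nabla u_{t+1}(x)|^2\le C\sum_{k\ge1}e^{-(k-1)^2/5}\int_{B(x,k)}|\nabla u_t|^2\,d\mathrm{vol}\le C\,(S(t)+b(t))\,b(t).
\]
Since $b(t)\le2b(t+1)$, the ratio $\rho=S/b$ satisfies $\rho(t+1)^2\le C(\rho(t)+1)$. It is bounded on $[2,3]$, and hence on $[2,\infty)$ by induction.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

The gradient of $p_t$ across a bottleneck is the rate at which probability flows through it. So we look for spaces in which the time needed to reach a bottleneck is as concentrated as possible.

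\subsection{An extremal tree}

For $N\ge2$ and $1\le j\le N$, let $n_j=\lceil N^2/j^2\rceil$. Start from a path with vertices $1,\dots,N$. Join each vertex $j$ by an edge to the root of a binary tree with $n_j-1$ vertices, filled level by level (add nothing if $n_j=1$). Let $B_j$ consist of $j$ and this binary tree, and let $T_N=\bigcup_jB_j$.

Next, subdivide each edge of the infinite $3$-regular tree once. Choose distinct subdivision vertices $o_N$, and join $o_N$ to the vertex $1$ of $T_N$. The resulting tree has maximal degree $3$, and we give it the counting measure. It is transient, and its Green function satisfies $g_0(o_N,o_N)\le C$, because hanging finite trees does not change the resistance to infinity.

\begin{proposition}\label{tree}
Let $x$ and $y$ be the vertices $1$ and $N$ of $T_N$, and let $x'=o_N$. There are times $t_N\sim N^2\log N$ such that
\[
t_N\big(p_{t_N}(x,y)-p_{t_N}(x',y)\big)\ge(1-o(1))\sqrt{\frac{\log N}{4\pi}} .
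\]
\end{proposition}

\begin{proof}
Let $Y$ be the walk started at $y$, and label $o_N$ by $0$. The hitting time of $0$ is $\tau=\sum_{j=1}^N\tau_j$, where $\tau_j$ is the time between the first visit to $j$ and the first visit to $j-1$. The $\tau_j$ are independent. Put
\[
S_j=\sum_{i=j}^Nn_i=\frac{N^2}j+O\Big(\frac{N^2}{j^2}+N\Big),\qquad\text{so that }\ S_j\le\frac{CN^2}j .
\]

For $b\in\bigcup_{i\ge j}B_i$, let $H_j(b)$ be the mean hitting time of $j-1$ from $b$. The mean time to cross an edge of $T_N\cup\{0\}$ towards $0$ equals the number of vertices behind that edge. Subtree sizes in $B_i$ are bounded by a geometric sequence in the depth. Hence, for $b\in B_i$,
\[
H_j(b)=S_j+\dots+S_i+O(n_i)\le CN^2\log(ei/j).
\]
Let $G$ be the Green operator of the walk on $\bigcup_{i\ge j}B_i$ killed at $j-1$. It is symmetric, $G(j,\cdot)\equiv1$ and $G1=H_j$. Kac's moment formula $\mathbb E\tau_j^k=k!\,G^k1(j)$, see \cite{FP}, gives
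\[
\mathbb E\tau_j=S_j,\qquad\mathbb E\tau_j^2=2\sum_bH_j(b),\qquad\mathbb E\tau_j^3=6\sum_bH_j(b)^2 .
\]
We have $\sum_bH_j(b)=\sum_{k\ge j}S_k^2+O\big(\sum_{i\ge j}n_i^2\big)$. Both $\sum_iin_i^2$ and $\sum_jS_j^2$ are $O(N^4)$, and $kS_k^2=N^4/k+O(N^4/k^2+N^3)$. Summing over $j$, we find
\begin{align*}
M&:=\mathbb E\tau=N^2\log N+O(N^2),\\
\sigma^2&:=\operatorname{Var}\tau=2\sum_kkS_k^2+O(N^4)=2N^4\log N+O(N^4),\\
\sum_j\mathbb E\tau_j^3&\le CN^6\sum_{i\le N}\frac1{i^2}\sum_{j\le i}\log^2(ei/j)\le CN^6\log N=o(\sigma^3).
\end{align*}
By Lyapunov's central limit theorem, $\mathbb P(\tau\le M+\sigma s)\to\Phi(s)$ for every $s$.

Now let $U(t)=\mathbb P(Y_t\notin T_N)$. Summing the heat equation over $T_N$ gives
\[
U'(t)=p_t(x,y)-p_t(x',y).
\]
The difference $\mathbb P(\tau\le t)-U(t)$ is non-negative. Its integral in $t$ is the mean time spent in $T_N$ after $\tau$, which equals
\[
\sum_{b\in T_N}g_0(o_N,b)=S_1\,g_0(o_N,o_N)\le CN^2=o(\sigma).
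\]
It follows that $V_N(s)=U(M+\sigma s)$ converges to $\Phi$ in $L^1(-1,1)$. Suppose that $V_N'\le\kappa$ on $(-1,1)$ along a subsequence. Then the limit $\kappa s-\Phi(s)$ is non-decreasing there, so $\kappa\ge\Phi'(0)=1/\sqrt{2\pi}$. Hence there are times $t_N$ with $|t_N-M|\le\sigma$ and
\[
t_NU'(t_N)\ge(1-o(1))\frac M{\sigma\sqrt{2\pi}}=(1-o(1))\sqrt{\frac{\log N}{4\pi}} .\qedhere
\]
\end{proof}

In this example $R(x,x')=1$, $R(x,y)=N-1$ and $g_{1/t}(y,y)\le g_0(y,y)\le N+C$. Both values of $L$ are therefore at most $\log N+o(1)$, which proves that $4\pi$ is optimal in Theorem \ref{main}. Since $\log t_N\sim2\log N$, the second assertion of Theorem \ref{graphs} follows as well. Finally, the single edge $\{x,x'\}$ contributes at least $N^{\gamma/4\pi-o(1)}$ to the integral in Theorem \ref{moser}, while the right-hand side is $O(N)$. So that inequality fails for $\gamma>4\pi$.

\subsection{Surfaces of revolution}

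The next proposition completes the proof of Theorem \ref{manifolds}.

\begin{proposition}
There are complete surfaces $M_N$, with curvature uniformly bounded and with unit balls of area at least $e^{-1/2}$, and times $t_N\to\infty$, such that on $M_N$
\[
\sup_{x,y}|\nabla_xp_{t_N}(x,y)|\ge c\,\frac{\sqrt{\log t_N}}{t_N}.
\]
\end{proposition}

\begin{proof}
Let $\varphi_0\ge0$ be the even, continuous, piecewise linear function with slopes $\pm1$ defined as follows. On an interval $[0,r_0]$, its graph consists of $N$ consecutive tents based on the axis, of heights $1+\log(N^2/j^2)$ for $j=N,\dots,1$ in this order. For $r\ge r_0$, $\varphi_0(r)=r-r_0$. Let $\varphi$ be the convolution of $\varphi_0$ with a fixed even mollifier. Then $\varphi\ge0$, $|\varphi'|\le1$ and $|\varphi''|+|\varphi-\varphi_0|\le C$.

Let $M_N=\mathbb R\times(\mathbb R/\mathbb Z)$ with the metric $dr^2+e^{2\varphi(r)}d\theta^2$. Its curvature $-\varphi''-(\varphi')^2$ is uniformly bounded. The unit ball about $(r_1,\theta_1)$ contains the set where $|r-r_1|<\frac12$ and $|\theta-\theta_1|<\frac12e^{-\varphi(r_1)}$, whose area is at least $e^{-1/2}$.

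Start Brownian motion, with generator $\Delta$, at a point $y$ with $r=0$. The process $|r_t|$ is a diffusion with generator $e^{-\varphi}\partial_r(e^\varphi\partial_r)$, reflected at $0$. Let $\tau$ be its hitting time of $r_0$, and put
\[
s(r)=\int_r^{r_0}e^{-\varphi},\qquad S(r)=\int_0^re^{\varphi}.
\]
The mean hitting time from $r$ is $H(r)=\int_r^{r_0}Se^{-\varphi}$, and the occupation density before $\tau$ is $se^\varphi$. Up to time $\tau$, the process $H(|r_t|)+t$ is a martingale whose quadratic variation grows at rate $2(H')^2$. Hence
\[
\mathbb E\tau=\int_0^{r_0}Se^{-\varphi}\,dr,\qquad\operatorname{Var}\tau=2\int_0^{r_0}sS^2e^{-\varphi}\,dr .
\]
Over the tent with index $j$, we have $\int e^{-\varphi}\simeq1$ and $\int e^\varphi\simeq N^2/j^2$. On that tent, therefore, $s\le Cj$ and $S\le CN^2/j$, and $S\ge cN^2/j$ if $j\le N/2$. With $\sigma=N^2\sqrt{\log N}$, this gives
\[
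\mathbb E\tau\simeq N^2\log N,\qquad\operatorname{Var}\tau\le C\sigma^2 .
\]

Let $U(t)=\mathbb P(|r_t|>r_0)$. As before, $\mathbb P(\tau\le t)-U(t)$ is non-negative, and its integral in $t$ is the mean time spent in $[0,r_0]$ after $\tau$. This equals $S(r_0)\int_{r_0}^\infty e^{-\varphi}\le CN^2=o(\sigma)$. Fix a large absolute constant $A$. For large $N$, Chebyshev's inequality shows that $U(\mathbb E\tau-A\sigma)\le1/4$, and that $U\ge1/2$ at some point of $[\mathbb E\tau+A\sigma,\mathbb E\tau+(A+1)\sigma]$. So there is $t_N\simeq N^2\log N$ with
\[
U'(t_N)\ge\frac c\sigma\ge c'\,\frac{\sqrt{\log t_N}}{t_N}.
\]
By the divergence theorem, $U'(t)$ is the flux of $-\nabla p_t(\cdot,y)$ out through the two circles $|r|=r_0$. These circles have bounded length, and the result follows.
\end{proof}

\end{document}
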